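\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of uniform H\"older bounds]{A short proof of the uniform H\"older bounds for some regularized Cauchy-Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Audrito's uniform parabolic H\"older estimate for the elliptic regularization of a nonlinear Cauchy-Neumann problem with weight $y^a$, $a\in(-1,1)$. Testing a minimizer against the heat kernel reduces the estimate to a heat equation on an interval, where one explicit barrier is enough. No iteration or compactness argument is needed. The bound holds for all minimizers, all values $\vep\in(0,1)$ of the regularization parameter and all exponents $\alpha\in(0,1)$ with $\alpha\le 1-a$.
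\end{abstract}

\maketitle

\section{Introduction}

This note concerns the variational approximation of the problem
\begin{equation}\label{eq:Problem}
\begin{cases}
y^a\partial_tU-\nabla\cdot(y^a\nabla U)=0 &\text{in }\RR^{N+1}_+\times(0,\infty)\\
\lim_{y\to0^+}y^a\partial_yU=\beta(u) &\text{on }\RR^N\times\{0\}\times(0,\infty)\\
U|_{t=0}=U_0 &\text{in }\RR^{N+1}_+.
\end{cases}
\end{equation}
Here $N\ge1$, $a\in(-1,1)$, points of $\RR^{N+1}_+=\RR^N\times(0,\infty)$ are written $X=(x,y)$, and $u$ is the trace of $U$ on $\{y=0\}$. The reaction term satisfies
\begin{equation}\label{eq:Beta}
\beta\in L^\infty(\RR),\qquad \beta\ge0,\qquad \operatorname{supp}\beta=[0,1],\qquad \int_0^1\beta=\tfrac12 .
\end{equation}
Problem \eqref{eq:Problem} is the extended form, in the sense of \cite{NS,StT}, of a combustion equation driven by the operator $(\partial_t-\Delta)^{(1-a)/2}$.

Solutions can be constructed by elliptic regularization, also known as the Weighted Inertia-Energy-Dissipation method (see \cite{Lions,DG,MS,SeT}). One sets $\Phi(v):=2\int_0^v\beta$, minimizes
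\begin{equation}\label{eq:Functional}
\EE_\vep(U):=\int_0^\infty\frac{e^{-t/\vep}}{\vep}\bigg\{\int_{\RR^{N+1}_+}y^a\big(\vep|\partial_tU|^2+|\nabla U|^2\big)\rd X+\int_{\RR^N}\Phi(u)\rd x\bigg\}\rd t
\end{equation}
under the constraint $U|_{t=0}=U_0$, and lets $\vep\to0$. The equation of the minimizers contains the additional term $-\vep y^a\partial_{tt}U$. It is elliptic in $(X,t)$, but not uniformly in $\vep$.

Audrito \cite{Aud} proved that a suitable sequence of minimizers is nevertheless locally bounded in a parabolic H\"older space. He did so by adapting De Giorgi's method to the regularized equation. This requires a local energy inequality, an $L^2\to L^\infty$ iteration, an isoperimetric lemma proved by contradiction and compactness, and an iterated decay of the oscillation. Uniform estimates of other kinds, for related free boundary problems, can be found in \cite{AST,ASP}. We know of no other proof of the H\"older bound.

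Our proof rests on one observation. Let $U$ be a minimizer, and let $W(s,X,t)$ be obtained by evolving $U(\cdot,t)$ for an auxiliary time $s$ under the weighted heat flow with zero Neumann datum. The flow converts the spatial operator into $\partial_s$. Thus, for each \emph{fixed} $X$,
\[
|\partial_tW-\vep\partial_{tt}W-\partial_sW|\le Cs^{-\frac{1+a}2},
\]
where the right-hand side accounts for the reaction. For every $\vep>0$ this is a one-dimensional heat equation with drift, in which $t$ is the \emph{space} variable and $-s$ is the time. The small parameter is now a viscosity coefficient, and the maximum principle is insensitive to its size. A barrier gives the rates at which $\nabla W$ and $\partial_sW$ can blow up as $s\to0$, and these rates imply the H\"older continuity of $U$.

Several ingredients are classical. The description of H\"older spaces through the heat semigroup is due to Taibleson \cite{Tai}. For its use in regularity theory see Da Prato and Grisvard \cite{DPG} and Lunardi \cite{Lun}, and compare Trudinger's mollification method \cite{Tru}. Deducing continuity in time from continuity in space is an idea of Kruzhkov \cite{Kru}. The global energy estimate comes from the inner variations of Serra and Tilli \cite{SeT}, as it does in \cite[Section 2]{Aud}; we reprove it with a single explicit variation.

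\subsection{Functional setting}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^{2,a}:=L^2(\RR^{N+1}_+,y^a\rd X)$, and set $H^{1,a}:=\{V\in L^{2,a}:|\nabla V|\in L^{2,a}\}$. Lower case letters denote traces on $\{y=0\}$. The trace of an element of $H^{1,a}$ lies in $L^2(\RR^N)$ (see Appendix \ref{App}). The initial datum satisfies
\begin{equation}\label{eq:Data}
U_0\in H^{1,a},\qquad E_0:=\|\nabla U_0\|^2+|\{u_0>0\}|<\infty,
\end{equation}
where $|\cdot|$ is the Lebesgue measure of $\RR^N$.

Let $\UU$ be the space of functions $U$ on $\RR^{N+1}_+\times(0,\infty)$ such that $U$, $\partial_tU$ and $\nabla U$ are square integrable with respect to $y^a\rd X\rd t$ on bounded sets, and let
\[
\UU_0:=\{U\in\UU:U|_{t=0}=U_0\}.
\]
In \cite{Aud} the competitors are defined also for $y<0$. This gives the same minimization problem, since $\EE_\vep$ ignores those values and $U-U_0$ can be extended evenly. If $U\in\UU_0$ and $\EE_\vep(U)<\infty$, then $U(t)=U_0+\int_0^t\partial_tU$, so that for every $T>0$
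\begin{equation}\label{eq:Class}
U\in H^1(0,T;L^{2,a})\cap L^2(0,T;H^{1,a}).
\end{equation}
The norm of $C^{\alpha,\alpha/2}$ is the sum of the supremum norm and the $\alpha$-H\"older seminorm for the distance $\max\{|X-X'|,|t-t'|^{1/2}\}$. For $R\ge2$ we put
\[
S_R:=\RR^N\times[0,R]\times[1/R,R].
\]

\subsection{Main results}

\begin{thm}\label{thm:Main}
Let $N\ge1$, $a\in(-1,1)$, and assume \eqref{eq:Beta} and \eqref{eq:Data}. Let $\alpha\in(0,1)$ satisfy $\alpha\le1-a$, and let $R\ge2$. For every $\vep\in(0,1)$ the functional $\EE_\vep$ has a minimizer in $\UU_0$, and every minimizer $U_\vep$ satisfies
\begin{equation}\label{eq:Main}
\|U_\vep\|_{C^{\alpha,\alpha/2}(S_R)}\le C\big(\|U_0\|+\sqrt{E_0}+\|\beta\|_{L^\infty(\RR)}\big),
\end{equation}
where $C$ depends only on $N$, $a$, $\alpha$ and $R$.
\end{thm}

If $K\Subset\RR^{N+1}\times(0,\infty)$, then $K\cap\{y>0\}$ lies in some $S_R$. Hence Theorem \ref{thm:Main} contains \cite[Theorem 1.1]{Aud}, which gives a bound on such sets along one sequence $\vep_k\to0$ and for an unspecified exponent. (The bounded sets $K$ in that statement must be understood to stay away from $\{t=0\}$, because $U_0$ need not be locally bounded.) For $a>0$, the exponent $1-a$ is that of $y^{1-a}$, a stationary solution of the linear problem with constant Neumann datum.

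We also recover the existence result \cite[Corollary 1.3]{Aud}.

\begin{defn}\label{def:Weak}
A function $U\in\UU_0$ is a weak solution to \eqref{eq:Problem} if it satisfies \eqref{eq:Class} for all $T>0$ and
\[
\int_0^\infty\Big\{\la\partial_tU,\eta\ra+\la\nabla U,\nabla\eta\ra+\int_{\RR^N}\beta(u)\,\eta|_{y=0}\rd x\Big\}\rd t=0
\]
for all $\eta\in C_0^\infty(\RR^{N+1}\times(0,\infty))$.
\end{defn}

\begin{cor}\label{cor:Main}
In the setting of Theorem \ref{thm:Main}, let $\beta$ be continuous. Then every sequence of minimizers $U_{\vep_k}$ with $\vep_k\to0$ has a subsequence converging to a weak solution
\[
U\in C^{\alpha,\alpha/2}_{loc}\big(\overline{\RR^{N+1}_+}\times(0,\infty)\big)
\]
of \eqref{eq:Problem}. The convergence holds weakly in $\UU$, in $C([0,T];L^{2,a})$ for all $T>0$, and in $C^{\alpha',\alpha'/2}_{loc}(\overline{\RR^{N+1}_+}\times(0,\infty))$ for all $\alpha'\in(0,\alpha)$.
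\end{cor}

The continuity of $\beta$, which is assumed at the outset of \cite{Aud}, is needed only in the corollary, to identify the reaction term. Apart from basic facts on Sobolev spaces, the only result we quote is the classical formula for the heat kernel of the Bessel operator. Our argument is therefore tied to this particular operator, and we do not discuss the local linear theory with $L^p$ data that \cite{Aud} develops on the way to its main theorem.

\subsection{Structure of the paper}
Section \ref{sec:Energy} derives from minimality an energy bound and a linear differential inequality. Section \ref{sec:Holder} shows that these two facts imply the H\"older estimate. Section \ref{sec:Final} concludes. Appendix \ref{App} collects what we need about traces and the heat kernel.

\section{Global uniform energy estimates}\label{sec:Energy}

The next proposition contains all the information on minimizers that enters Theorem \ref{thm:Main}.

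\begin{prop}\label{prop:Energy}
For every $\vep\in(0,1)$, $\EE_\vep$ has a minimizer in $\UU_0$. Every minimizer $U$ has the following properties, for all $T>0$.

(i) We have
\begin{equation}\label{eq:Energy}
\int_0^\infty\|\partial_tU\|^2\rd t\le E_0,\qquad \sup_{[0,T]}\|U(t)\|\le\|U_0\|+\sqrt{E_0T},\qquad \int_0^T\|\nabla U\|^2\rd t\le eE_0(T+1).
\end{equation}

(ii) Let $M:=\|\beta\|_{L^\infty(\RR)}$. For every $\varphi\in H^{1,a}$ with integrable trace, the function $m(t):=\la U(t),\varphi\ra$ belongs to $H^2(0,T)$ and
\begin{equation}\label{eq:EL}
\big|m'-\vep m''+\la\nabla U,\nabla\varphi\ra\big|\le M\,\big\|\varphi|_{y=0}\big\|_{L^1(\RR^N)}\quad\text{a.e. in }(0,T).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: existence.} Since $0\le\Phi\le\chi_{(0,\infty)}$, the time-independent competitor $U_0$ has energy at most $E_0$. A minimizing sequence is therefore bounded in $\UU$. A subsequence converges weakly to an element of $\UU_0$, with a.e. convergence of the traces (Appendix \ref{App}). By weak lower semicontinuity and Fatou's lemma, the limit is a minimizer.

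\smallskip
\emph{Step 2: proof of (i).} Set $I(t):=\|\partial_tU\|^2$ and $J(t):=\|\nabla U\|^2+\int_{\RR^N}\Phi(u)\rd x$. Fix $\tau\ge0$ and let
\[
g(t):=\vep\big(e^{\min\{t,\tau\}/\vep}-1\big),\qquad \psi(t):=t+\lambda g(t).
\]
For small $|\lambda|$, $\psi$ is a bi-Lipschitz map of $[0,\infty)$ onto itself. So $U(X,\psi^{-1}(t))$ belongs to $\UU_0$, and its energy is
\[
\int_0^\infty\frac{e^{-\psi/\vep}}{\vep}\Big(\frac{\vep I}{\psi'}+J\psi'\Big)\rd t.
\]
As $g$ and $g'$ are bounded, we may differentiate under the integral at $\lambda=0$. Minimality gives
\[
\int_0^\infty\frac{e^{-t/\vep}}{\vep}\Big[g'\,(J-\vep I)-\frac g\vep\,(\vep I+J)\Big]\rd t=0,
\]
which for our choice of $g$ reads
\[
2\int_0^\tau I\rd t+\int_\tau^\infty\frac{e^{(\tau-t)/\vep}}{\vep}(\vep I+J)\rd t=\EE_\vep(U)\le E_0 .
\]
The first term yields the first bound in \eqref{eq:Energy}, and the second bound follows by the Cauchy-Schwarz inequality. The other term yields $\int_\tau^{\tau+\vep}J\le e\vep E_0$. Summing over $\tau=0,\vep,2\vep,\dots$ up to $T$ gives the third bound.

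\smallskip
\emph{Step 3: proof of (ii).} Given $\phi\in C_0^\infty(0,T)$, compare $U$ with $U+he^{t/\vep}\phi(t)\varphi(X)$ and let $h\to0^\pm$. Since $\Phi$ is $2M$-Lipschitz, we find
\[
\Big|\int_0^T\big(\vep m'\phi'+m'\phi+\la\nabla U,\nabla\varphi\ra\phi\big)\rd t\Big|\le M\,\big\|\varphi|_{y=0}\big\|_{L^1(\RR^N)}\|\phi\|_{L^1(0,T)}.
\]
By duality, the distribution $m'-\vep m''+\la\nabla U,\nabla\varphi\ra$ is a bounded function satisfying \eqref{eq:EL}. In view of \eqref{eq:Class}, this also shows that $m''\in L^2(0,T)$.
\end{proof}

\section{Uniform H\"older estimates}\label{sec:Holder}

In this section we prove the following linear estimate.

\begin{prop}\label{prop:Holder}
Let $\alpha$ and $R$ be as in Theorem \ref{thm:Main}, and let $T:=R+2$, $\vep\in(0,1)$, $M>0$. Suppose that $U$ satisfies \eqref{eq:Class}, and that \eqref{eq:EL} holds, with $m\in H^2(0,T)$, for every $\varphi\in H^{1,a}$ with integrable trace. Then
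\[
\|U\|_{C^{\alpha,\alpha/2}(S_R)}\le C\Big(\sup_{[0,T]}\|U(t)\|+M\Big),
\]
where $C$ depends only on $N$, $a$, $\alpha$ and $R$.
\end{prop}

The proof relies on a comparison lemma for the operator
\[
\LL_\vep:=\partial_t-\vep\partial_{tt}-\partial_s,\qquad (s,t)\in(0,1]\times[0,T].
\]
It says that, away from $t=0$ and $t=T$, any polynomial bound in $1/s$ improves to the one dictated by the right-hand side.

\begin{lem}\label{lem:Barrier}
Let $T,\kappa,\gamma>0$ and $\vep\in(0,1)$. Let $w\in C^1((0,1];H^1(0,T))$, and suppose that for every $s\in(0,1]$ we have $w(s,\cdot)\in H^2(0,T)$ and
\[
|w|\le s^{-\kappa},\qquad |\LL_\vep w|\le s^{-1-\gamma}\qquad\text{a.e. in }(0,T).
\]
Then, for some $c>0$ depending only on $T$ and $\kappa$,
\[
|w(s,t)|\le\big(1+\tfrac1\gamma\big)s^{-\gamma}+\big[c\,t(T-t)\big]^{-2\kappa}\qquad\text{in }(0,1]\times(0,T).
\]
\end{lem}

\begin{proof}
Let $\theta(t):=c\,t(T-t)$ and $\rho:=s+\theta^2$. Then
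\[
\LL_\vep\,\rho^{-\kappa}=\kappa\rho^{-\kappa-1}\Big[1-(\theta^2)'+\vep(\theta^2)''-4\vep(\kappa+1)(\theta')^2\,\frac{\theta^2}{\rho}\Big].
\]
Since $\vep<1$ and $\theta^2\le\rho$, the bracket is at least $1-C(T,\kappa)c^2$. We fix $c$ so small that it is nonnegative. The function
\[
B:=\big(1+\tfrac1\gamma\big)s^{-\gamma}+\rho^{-\kappa}
\]
then satisfies $\LL_\vep B\ge s^{-1-\gamma}$. Moreover $B\ge s^{-\kappa}$ on the three sides $t=0$, $t=T$ and $s=1$. Hence $v:=\pm w-B$ satisfies $\LL_\vep v\le0$, and $v_+$ vanishes on these sides. It follows that
\[
\frac12\frac{\rm d}{{\rm d}s}\int_0^Tv_+^2\rd t\ge\int_0^Tv_+(\partial_tv-\vep\partial_{tt}v)\rd t=\vep\int_0^T|\partial_tv_+|^2\rd t\ge0 .
\]
So $\int_0^Tv_+^2\rd t$ is nondecreasing in $s$ and vanishes at $s=1$. It is therefore zero, that is, $|w|\le B$.
\end{proof}

Let $G=G_{s,X}(\cdot)$ be the Neumann heat kernel of $y^{-a}\nabla\cdot(y^a\nabla)$ at time $s$ and with pole $X$. Let $D$ denote one of the following operators in the parameters $(s,X)$, and $j$ its parabolic order:
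\[
D={\rm Id}\quad(j=0),\qquad D=\partial_{X_i}\quad(j=1),\qquad D=\partial_s\quad(j=2).
\]
In Appendix \ref{App} we read off from the explicit formula that $G$ is a smooth function of $(s,X)$ with values in $H^{1,a}$, that
\begin{equation}\label{eq:Heat}
\la\nabla V,\nabla DG\ra=-\partial_s\la V,DG\ra\qquad\text{for all }V\in H^{1,a},
\end{equation}
and that, for $s\in(0,1]$, $X\in\RR^N\times[0,R]$ and $\kappa:=\frac N2+4$,
\begin{equation}\label{eq:Kernel}
\|DG\|\le Cs^{-\kappa},\qquad \|DG(\cdot,0)\|_{L^1(\RR^N)}\le Cs^{-\frac{1+a+j}2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Holder}]
By homogeneity we may assume $\sup_{[0,T]}\|U(t)\|+M=1$. For $s\in(0,1]$, $X\in\RR^N\times[0,R]$ and $t\in[0,T]$, define
\[
W(s,X,t):=\la U(t),G_{s,X}\ra .
\]
We take $\varphi=DG$ in \eqref{eq:EL}, so that $m=DW$. By \eqref{eq:Heat}, \eqref{eq:Kernel} and $1+a\le2-\alpha$,
\begin{equation}\label{eq:W}
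|DW|\le Cs^{-\kappa},\qquad |\LL_\vep DW|\le Cs^{-\frac{1+a+j}2}\le Cs^{-1-\frac{j-\alpha}2}.
\end{equation}

\emph{Step 1: derivatives in $X$ and $s$.} Let $j\in\{1,2\}$. For each fixed $X$, Lemma \ref{lem:Barrier} applies to $DW/C$ with $\gamma=(j-\alpha)/2>0$. It gives
\begin{equation}\label{eq:Rates}
|\nabla W|\le Cs^{\frac{\alpha-1}2},\qquad |\partial_sW|\le Cs^{\frac\alpha2-1}\qquad\text{for }t\in[1/R,R+1].
\end{equation}
The second bound is integrable in $s$, so for these $t$ the function $W$ converges uniformly as $s\to0$. By the strong continuity of the heat semigroup, the limit is a representative of $U$. Since $|W|\le C$ at $s=1$, we obtain
\begin{equation}\label{eq:Approx}
|W|\le C,\qquad |U|\le C,\qquad |U-W|\le Cs^{\frac\alpha2}\qquad\text{for }t\in[1/R,R+1].
\end{equation}

\emph{Step 2: derivative in $t$.} Fix $s$ and $X$, and set $F:=\partial_tW-\vep\partial_{tt}W=\LL_\vep W+\partial_sW$. By \eqref{eq:W} with $j=0$ and \eqref{eq:Rates}, we have $|F|\le Cs^{\alpha/2-1}$ a.e. in $[1/R,R+1]$. By \eqref{eq:Approx} and the mean value theorem, $|\partial_tW(\tau)|\le C$ for some $\tau\in(R,R+1)$. Hence, for $t\in[1/R,R]$,
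\begin{equation}\label{eq:Time}
|\partial_tW(t)|=\Big|e^{(t-\tau)/\vep}\,\partial_tW(\tau)+\int_t^\tau\frac{e^{(t-\sigma)/\vep}}{\vep}F(\sigma)\rd\sigma\Big|\le Cs^{\frac\alpha2-1}.
\end{equation}

\emph{Step 3: conclusion.} Let $(X,t),(X',t')\in S_R$ be at parabolic distance $r\in(0,1]$. Using \eqref{eq:Rates}, \eqref{eq:Approx} and \eqref{eq:Time} with $s=r^2$, we get
\[
|U(X,t)-U(X',t')|\le C\big(s^{\frac\alpha2}+r\,s^{\frac{\alpha-1}2}+r^2s^{\frac\alpha2-1}\big)\le Cr^\alpha .
\]
For $r>1$ the same inequality follows from $|U|\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main} and Corollary \ref{cor:Main}}\label{sec:Final}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Proposition \ref{prop:Energy}, minimizers exist and satisfy the hypotheses of Proposition \ref{prop:Holder} with $M=\|\beta\|_{L^\infty(\RR)}$. The second bound in \eqref{eq:Energy} then gives \eqref{eq:Main}.
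\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Main}]
By \eqref{eq:Energy}, Theorem \ref{thm:Main} and the Arzel\`a-Ascoli theorem, a subsequence converges to some $U\in\UU_0\cap C^{\alpha,\alpha/2}_{loc}$ satisfying \eqref{eq:Class} and \eqref{eq:Energy}. The convergence is weak in $\UU$, strong in $L^2(y^a\rd X\rd t)$ on bounded sets, and strong in $C^{\alpha',\alpha'/2}_{loc}$ for $\alpha'<\alpha$.

Now $\Phi$ is of class $C^1$, and the variations $U_\vep+he^{t/\vep}\eta$ give
\begin{equation}\label{eq:ELfull}
\int_0^\infty\Big\{\vep\la\partial_tU_\vep,\partial_t\eta\ra+\la\partial_tU_\vep,\eta\ra+\la\nabla U_\vep,\nabla\eta\ra+\int_{\RR^N}\beta(u_\vep)\,\eta|_{y=0}\rd x\Big\}\rd t=0
\end{equation}
for all $\eta\in\UU$ with bounded support and $\eta|_{t=0}=0$. Passing to the limit with $\eta$ as in Definition \ref{def:Weak} shows that $U$ is a weak solution.

It remains to prove convergence in $C([0,T];L^{2,a})$, for which we must control the tails. Put $V:=U_\vep-U_0$. Let $\xi=\xi(X)$ be Lipschitz and compactly supported in $\{|X|\ge r\}$, with $0\le\xi\le1$ and $|\nabla\xi|\le1/r$. Take $\eta=(T-t)_+\,\xi V$ in \eqref{eq:ELfull}. The second term equals $\frac12\int_0^T\la V,\xi V\ra\rd t$. Dropping the nonnegative terms containing $|\partial_tU_\vep|^2$, $|\nabla U_\vep|^2$ and $\beta(u_\vep)u_\vep$, and estimating the others by \eqref{eq:Energy}, we find
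\[
\int_0^T\la V,\xi V\ra\rd t\le C\Big(\vep+\frac1r+\big\|\chi_{\{|X|>r\}}\nabla U_0\big\|+\int_{\{|x|>r\}}(u_0)_+\rd x\Big)=:C\big(\vep+\omega(r)\big),
\]
with $C$ independent of $\vep$, $r$ and $\xi$. Here $(u_0)_+\in L^1(\RR^N)$ by \eqref{eq:Data}, so $\omega(r)\to0$ as $r\to\infty$. We may choose $\xi=1$ on any bounded part of $\{|X|>2r\}$, and hence
\[
\int_0^T\int_{\{|X|>2r\}}y^a|U_\vep-U_0|^2\rd X\rd t\le C\big(\vep+\omega(r)\big).
\]
Together with the convergence on bounded sets, this gives convergence in $L^2(0,T;L^{2,a})$. By \eqref{eq:Energy} the maps $t\mapsto U_\vep(t)\in L^{2,a}$ are equicontinuous, so the convergence is uniform on $[0,T]$.
\end{proof}

\appendix

\section{}\label{App}

We record the standard facts used above. None of them involves $\vep$.

\subsection*{Traces}
Since $a<1$, the Cauchy-Schwarz inequality shows that $V\in H^{1,a}$ has a limit $v(x)$ as $y\to0$ for a.e. $x$, and that
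\[
|V(x,y)-v(x)|^2\le\frac{y^{1-a}}{1-a}\int_0^y\zeta^a|\partial_yV(x,\zeta)|^2\rd\zeta .
\]
In particular $v\in L^2(\RR^N)$. The same inequality holds at a.e. time for elements of $\UU$. Combined with Rellich's theorem on bounded cylinders away from $\{y=0\}$, it shows that a weakly convergent sequence in $\UU$ converges in $L^2(y^a\rd X\rd t)$ on bounded sets, and that its traces converge in $L^2$ on bounded sets.

\subsection*{The heat kernel}
Let $b:=\frac{1+a}2\in(0,1)$ and
\[
\Lambda(r):=\sum_{n=0}^\infty\frac{(r/2)^{2n}}{n!\,\Gamma(n+b)}=(r/2)^{1-b}I_{b-1}(r),
\]
where $I_{b-1}$ is the modified Bessel function. The operator $\partial_{yy}+\frac ay\partial_y$ with Neumann condition generates a strongly continuous contraction semigroup on $L^2((0,\infty),y^a\rd y)$, whose kernel with respect to $\zeta^a\rd\zeta$ is
\[
2^{-a}s^{-b}e^{-\frac{y^2+\zeta^2}{4s}}\Lambda\Big(\frac{y\zeta}{2s}\Big);
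\]
see \cite[Theorem 2.6]{MNS} or \cite[Proposition 2.1]{Gar}. Its product with the Gaussian kernel of $\RR^N$ is, for $X=(x,y)$ and $Z=(z,\zeta)$,
\begin{equation}\label{eq:G}
G_{s,X}(Z)=\frac{2^{-a}}{(4\pi)^{N/2}}\,s^{-\frac N2-b}\exp\Big(-\frac{|x-z|^2+y^2+\zeta^2}{4s}\Big)\Lambda\Big(\frac{y\zeta}{2s}\Big).
\end{equation}
Thus $\zeta^a\partial_sG=\nabla_Z\cdot(\zeta^a\nabla_ZG)$, and for every $V\in L^{2,a}$ the function $X\mapsto\la V,G_{s,X}\ra$ tends to $V$ in $L^{2,a}$ as $s\to0$.

\begin{lem}
The map $(s,X)\mapsto G_{s,X}$ is smooth from $(0,\infty)\times\overline{\RR^{N+1}_+}$ to $H^{1,a}$. It satisfies \eqref{eq:Heat} and \eqref{eq:Kernel}, with $C$ depending only on $N$, $a$ and $R$.
\end{lem}

\begin{proof}
The function $\Lambda$ is entire and even, with nonnegative coefficients, and $I_{b-1}(r)\sim e^r/\sqrt{2\pi r}$ as $r\to+\infty$. So $|\Lambda(r)|\le C(1+|r|)e^{|r|}$ on $\mathbb{C}$. By Cauchy's estimates, each derivative of $\Lambda$ obeys a bound of the same form. Hence every derivative of \eqref{eq:G} has Gaussian decay in $Z$, locally uniformly in $(s,X)$, which proves smoothness.

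Since $G$ is even in $\zeta$, the flux $\zeta^a\partial_\zeta G=O(\zeta^{1+a})$ vanishes at $\zeta=0$. Integration by parts gives \eqref{eq:Heat} for $D={\rm Id}$, and differentiation gives the other cases.

Now let $s\le1$, $0\le y\le R$ and $d:=|X-Z|$, so that $\zeta\le R+d$. At the point $y\zeta/(2s)$, both $\Lambda$ and $\Lambda'$ are bounded by $Cs^{-1}(1+d)e^{y\zeta/(2s)}$. Applying $D$ to \eqref{eq:G} produces factors bounded by $Cs^{-2}(1+d)^2$. Therefore
\[
|DG(Z)|\le Cs^{-\frac N2-b-3}(1+d)^3e^{-\frac{d^2}{4s}}\le Cs^{-\kappa}e^{-\frac{d^2}8},
\]
which gives the first bound in \eqref{eq:Kernel}. On $\{\zeta=0\}$ the kernel is a constant multiple of $s^{-N/2-b}e^{-(|x-z|^2+y^2)/(4s)}$, and so
\[
|DG(z,0)|\le Cs^{-\frac N2-b-\frac j2}e^{-\frac{|x-z|^2}{8s}}.
\]
Integrating in $z$ gives the second bound.
\end{proof}

\end{document}
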